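\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\ws}{\widetilde{S}}
\newcommand{\oL}{\overline{\Lambda}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\mx}{\mathsf{x}}
\newcommand{\my}{\mathsf{y}}
\DeclareMathOperator{\med}{median}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Quasi-geodesics in the Cannon--Thurston metric\\ for arbitrary pairs of filling laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
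\maketitle

\begin{abstract}
Two distinct minimal filling measured laminations on a closed surface $S$ define a Cannon--Thurston metric on $\ws\times\RR$. For the invariant laminations of a pseudo-Anosov map, Gadre, Maher, Pfaff and Uyanik turned geodesics of $\ws$ into uniform quasi-geodesics by means of a height function.

We show that this is possible exactly when the rectangles formed by the laminations have bounded area. This condition is strictly weaker than bounded geometry, and is equivalent to Gromov hyperbolicity of the metric. Our height function and constants are explicit, and the resulting path follows the nearest point projection. For the remaining pairs we construct quasi-geodesics with universal constants over staircase paths. We also determine exactly when the original height function works.
\end{abstract}

\tableofcontents

\section{Introduction}

Gadre, Maher, Pfaff and Uyanik \cite{GMPU} proved that a geodesic in the fiber of a closed fibered hyperbolic $3$-manifold becomes a quasigeodesic when each of its points is slid along the suspension flow to an explicit height. In this paper we replace the invariant laminations of the monodromy by an arbitrary pair of distinct minimal filling laminations, and establish the following. Precise statements are in Section~\ref{s:statements}.

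\begin{enumerate}
\item Suitable heights exist if and only if rectangles have bounded area, and they can then be read off from the transverse measures.
\item In that case, sliding to these heights is the nearest point projection to the target geodesic, up to bounded error.
\item For every pair, the same heights give quasigeodesics with universal constants once the fiber geodesic is replaced by a staircase crossing the same leaves.
\item The formula of \cite{GMPU} is valid if and only if the pair also satisfies a Diophantine condition. Pseudo-Anosov maps satisfy it, but bounded geometry does not imply it.
\end{enumerate}

We first recall the metric and the earlier constructions. We then state the results and outline their proofs.

\subsection{The Cannon--Thurston metric}

Let $S$ be a closed oriented hyperbolic surface, with universal cover $(\ws,d_h)$. A \emph{full pair} $\Lambda$ consists of two minimal filling measured laminations $(\Lambda_+,dx)$ and $(\Lambda_-,dy)$ with different supports. We use the same symbols for their lifts to $\ws$. The \emph{Cannon--Thurston metric} \cite{CT} is the path pseudometric $d$ on $X=\ws\times\RR$ with line element
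\[ ds^2=e^{2z}dx^2+e^{-2z}dy^2+dz^2. \]
For a pseudo-Anosov map with stretch factor $k$, our coordinate $z$ is $\log k$ times the one in \cite{GMPU}. We write $\iota(p)=(p,0)$. The \emph{ladder} over a path $\sigma$ in $\ws$ is $F(\sigma)=\sigma\times\RR$.

The horizontal slices of $X$ trace out a Teichm\"uller geodesic. The pair has \emph{bounded geometry} if this geodesic stays in a compact part of moduli space. In that case $X$ is quasi-isometric to the universal cover of the doubly degenerate hyperbolic $3$-manifold with ending laminations $\Lambda_\pm$ \cite{CT,Min94}. Otherwise $X$ is not a model for that manifold \cite{Min01}, and our results concern $X$ only.

A \emph{rectangle} is a compact region of $\ws$ bounded by two leaves of $\Lambda_+$ and two leaves of $\Lambda_-$. We do not require it to embed in $S$. Its \emph{area} is the product of the transverse measures of two adjacent sides, and we set
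\[ A=\sup\{\text{area}(R): R\text{ is a rectangle}\}\in(0,\infty]. \]
Bounded geometry implies $A<\infty$, and Example~\ref{ex:slit} shows that the converse fails.

The \emph{extended lamination} $\oL_\pm$ consists of the leaves of $\Lambda_\pm$ and the diagonals of its complementary polygons. Equivalently, it consists of the geodesics of zero transverse measure. Put $\oL=\oL_+\cup\oL_-$. If $\gamma\in\oL$, then $F(\gamma)$ is a hyperbolic plane in which $\iota(\gamma)$ is a horocycle, so these geodesics have to be excluded.

\subsection{Earlier constructions of quasigeodesics}\label{s:previous}

Ladders, and retractions onto them, were introduced by Mitra \cite{Mitra}. McMullen \cite{McM} built quasigeodesics from saddle connections in the singular solv metric; see also Kent and Leininger \cite{KL}. Constructions for hyperbolic extensions and bundles are due to Hamenst\"adt \cite{Ham05}, Mj and Sardar \cite{MjS}, and Kapovich and Sardar \cite{KS}. Mosher \cite{Mos} characterized hyperbolicity of surface bundles over paths in the thick part of Teichm\"uller space.

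The closest work is \cite{GMPU}. For $v\in T^1S$, let $\rho_\pm(v)=-\log\dist(v,\oL^1_\pm)$, where $\oL^1_\pm$ is the set of unit vectors tangent to $\oL_\pm$. In our normalization their height function is
\[ h_\theta(v)=\log\max\{\rho_+(v)+\log\theta,\,1\}-\log\max\{\rho_-(v)+\log\theta,\,1\}. \]
A geodesic is \emph{non-exceptional} if it is not in $\oL$ and neither endpoint is a vertex of a complementary polygon. Their main result \cite[Theorem 3]{GMPU} says that for a pseudo-Anosov map and a suitably small $\theta$, the paths $(\gamma(t),h_\theta(\gamma'(t)))$ over non-exceptional geodesics are uniform unparametrized quasigeodesics. They also prove that the vertical projection to these paths is coarsely Lipschitz.

They point out that their argument does not cover all pairs with bounded geometry \cite[Remark 23]{GMPU}. They also leave open whether the vertical projection is close to the nearest point projection \cite[Section 3.5]{GMPU}. The application to singularity of measures in \cite{GMPU2} has since been extended by dynamical methods \cite{Ham26}, which do not describe individual geodesics.

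\subsection{A height function from the transverse measures}\label{s:statements}

\begin{definition}\label{d:height}
For $v\in T^1\ws$, let $\mx(t)$ and $\my(t)$ be the $dx$- and $dy$-measures of the initial segment of length $t$ of the ray determined by $v$. The \emph{balance height} of this ray is
\[ b(v)=\tfrac12\log\frac{\my(t)}{\mx(t)},\qquad\text{where $t$ satisfies }\mx(t)\my(t)=1. \]
If there is no such $t$, then one of the two measures vanishes identically. We set $b(v)=+\infty$ if $\mx\equiv0$, and $b(v)=-\infty$ if $\my\equiv0$. The \emph{height function} is
\[ h(v)=\med\{b(-v),\,0,\,b(v)\}. \]
\end{definition}

The function $h$ is finite and continuous away from $\oL^1$. The \emph{test path} of a geodesic $\gamma\notin\oL$ is $\tau_\gamma(t)=(\gamma(t),h(\gamma'(t)))$. Our main result is the following.

\begin{theorem}\label{t:main}
For a full pair of measured laminations, the following are equivalent.
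\begin{enumerate}
\item $A<\infty$.
\item There are $Q$ and $c$ such that $\tau_\gamma$ is an unparametrized $(Q,c)$-quasigeodesic for every geodesic $\gamma\notin\oL$.
\item There are $Q$ and $c$ such that, for every lift $\gamma$ of a closed geodesic, some path of the form $(\gamma(t),H(t))$ is an unparametrized $(Q,c)$-quasigeodesic.
\item $X$ is Gromov hyperbolic.
\end{enumerate}
When these hold, one may take $Q=\sqrt{3+4A}$ and $c=7$ in {\rm(2)}.
\end{theorem}

In particular, the theorem applies to every doubly degenerate closed surface group with bounded geometry, whether or not there are saddle connections in the laminations' directions. The next result identifies the test path pointwise.

\begin{theorem}\label{t:projection}
Suppose that $A<\infty$. There is a constant $K$, depending only on $A$, with the following property. For every $\gamma\notin\oL$, the paths $\iota(\gamma)$ and $\tau_\gamma$ have the same two distinct limit points. If $\overline\gamma$ is a geodesic of $X$ joining them, then every point of $\overline\gamma$ nearest to $\iota(\gamma(t))$ is within $K$ of $\tau_\gamma(t)$. Moreover,
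\[ \bigl|\,d(\iota(\gamma(t)),\overline\gamma)-|h(\gamma'(t))|\,\bigr|\le K
\quad\text{and}\quad
d(\tau_\gamma(s),\tau_\gamma(t))\le d(\iota(\gamma(s)),\iota(\gamma(t)))+K. \]
\end{theorem}

If $A=\infty$, then by Theorem~\ref{t:main} no height function works over the geodesics themselves, so we change the base path. Definition~\ref{d:height} makes sense along any bi-infinite piecewise geodesic path whose two ends have infinite total measure, and gives such a path a test path. Let $\UU$ be the upper half plane with its hyperbolic metric $d_\UU$.

\begin{theorem}\label{t:staircase}
Let $\Lambda$ be any full pair. For every geodesic or compact geodesic segment $\gamma$, the path $\gamma^\sharp$ constructed in Section~\ref{s:construction} crosses the same leaves as $\gamma$, up to measure zero, and has the following properties.
\begin{enumerate}
\item If $\gamma$ is bi-infinite and $\gamma\notin\oL$, then the test path of $\gamma^\sharp$ is an unparametrized $(\sqrt{11},7)$-quasigeodesic.
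\item If $\gamma=[p,p']$, let $w_0,w_1,\dots,w_n$ be the measures of the steps of $\gamma^\sharp$, and let
\[ M=\begin{pmatrix}1&w_0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\w_1&1\end{pmatrix}\begin{pmatrix}1&w_2\\0&1\end{pmatrix}\cdots. \]
Then for all $z$ and $z'$,
\[ d((p,z),(p',z'))\le d_\UU(ie^{-z},M\cdot ie^{-z'})\le\sqrt{11}\,d((p,z),(p',z')). \]
\end{enumerate}
\end{theorem}

Finally we return to $h_\theta$. Choose equivariantly a point $o_P$ in each complementary polygon $P$ of either lamination. Write $d_x(p,p')$ and $d_y(p,p')$ for the two measures of the segment $[p,p']$.

\begin{definition}\label{d:bad}
The pair $\Lambda$ is \emph{badly approximable} if
\[ \inf_{P\ne P'} d_x(o_P,o_{P'})\bigl(1+d_h(o_P,o_{P'})\bigr)>0, \]
where $P$ and $P'$ range over the polygons of $\Lambda_+$, and the same holds for the polygons of $\Lambda_-$ with $d_y$ in place of $d_x$.
\end{definition}

This does not depend on the choice of the points $o_P$.

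\begin{theorem}\label{t:loglog}
For a full pair and any $\theta>0$, the following are equivalent.
\begin{enumerate}
\item The paths $(\gamma(t),h_\theta(\gamma'(t)))$ over non-exceptional geodesics are uniform unparametrized quasigeodesics.
\item $A<\infty$ and the pair is badly approximable.
\item $A<\infty$ and $h-h_\theta$ is bounded.
\end{enumerate}
These conditions hold for the invariant laminations of a pseudo-Anosov map. They fail for some pairs of maximal laminations with bounded geometry.
\end{theorem}

Thus the main theorem of \cite{GMPU} holds for every $\theta>0$ and every $\gamma\notin\oL$, and their vertical projection is the nearest point projection up to bounded error. In \cite[Section 3]{GMPU} the theorem is phrased for the wider class of ``suited'' pairs. Example~\ref{ex:baire} shows that a further hypothesis is needed in that generality. This does not affect their result for pseudo-Anosov maps.

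\subsection{Overview}

Section~\ref{s:background} collects facts about laminations. The key observation, in Section~\ref{s:qg}, is that the line element
\[ (e^zdx+e^{-z}dy)^2+dz^2, \]
which is bilipschitz to $ds^2$, has constant curvature $-1$ on every ladder. The developing map solves a linear differential equation in $\mathrm{SL}(2,\RR)$, which is the equation of a Krein string. The ends of the ladder are its Weyl coefficients. Estimating these at the point where $\mx\my=1$ is a classical idea of Kac \cite{Kac} and Kasahara \cite{Kas}; see also \cite{LPW}. We prove the simple case that we need. A bound on $A$ then gives an explicit Lipschitz retraction of $X$ onto the ladder.

In Section~\ref{s:large} we allow large rectangles. We show that ladders over suitable staircases are always undistorted, whereas ladders over some closed geodesics are not. In Section~\ref{s:loglog} we compare $h$ with $h_\theta$ and give examples. Some elementary hyperbolic estimates are deferred to the appendix.

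\section{Laminations, rectangles and efficient paths}\label{s:background}

In this section we fix conventions and prove two lemmas about the way the leaves separate points of $\ws$.

\subsection{Full pairs of laminations}

The continuous pseudometric $d_x(p,p')$ is the measure of the set of leaves of $\Lambda_+$ separating $p$ from $p'$, and likewise for $d_y$ and $\Lambda_-$. We use the following standard facts; see \cite{CB}, \cite[Chapter 11]{Kap} and \cite[Proposition 6 and Theorem 7]{GMPU}.

\begin{itemize}
\item[(F1)] The measures have no atoms, and no leaf is isolated. The complementary regions are finite-sided ideal polygons, and fall into finitely many orbits.
\item[(F2)] There is $\epsilon>0$ such that a leaf of $\Lambda_+$ and a leaf of $\Lambda_-$ either cross at angle at least $\epsilon$ or are at distance at least $\epsilon$. In particular, a limit of crossing pairs is a crossing pair.
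\item[(F3)] The pseudometric $d_x+d_y$ is quasi-isometric to $d_h$.
\item[(F4)] Identifying points with $d_x+d_y=0$ gives the universal cover of a singular flat surface, with natural coordinates $x$ and $y$. A rectangle becomes a Euclidean rectangle with no singularity in its interior.
\end{itemize}

At a suitable height any rectangle of positive area is a flat square. Bounded geometry bounds the distance from any point of any slice to a singularity, so it implies $A<\infty$, as in \cite[Proposition 27]{GMPU}.

We will repeatedly use the following remark. Let $U$ and $W$ be sets of leaves of $\Lambda_+$ and $\Lambda_-$, each consisting of leaves that cross some fixed segment. If every leaf of $U$ crosses every leaf of $W$, then
\begin{equation}\label{e:UW}
dx(U)\,dy(W)\le A.
\end{equation}
Indeed, two leaves from each set bound a rectangle, and we may choose them to be almost outermost.

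\subsection{Lengths and quasigeodesics}

Along a path in $X$, the symbols $dx$ and $dy$ denote arc length for $d_x$ and $d_y$. A path of finite length can be parametrized so that these arc lengths and $z$ are Lipschitz, and we do so when we differentiate. If $d((p,z),(p',z'))\le r$, then
\begin{equation}\label{e:ball}
|z-z'|\le r,\qquad e^zd_x(p,p')\le re^r,\qquad e^{-z}d_y(p,p')\le re^r.
\end{equation}
By (F3), the metric quotient of $X$ is therefore a proper geodesic space. We do not distinguish it from $X$.

A map $\beta$ from an interval is a \emph{$(Q,c)$-quasigeodesic} if
\[ |s-t|/Q-c\le d(\beta(s),\beta(t))\le Q|s-t|+c. \]
A path is an \emph{unparametrized} one if it has this property after precomposition with a continuous non-decreasing surjection. We use the Morse lemma \cite[III.H.1.7]{BH} freely, including for rays and lines.

\subsection{Efficient paths}

A piecewise geodesic path in $\ws$ is \emph{efficient} if it crosses almost every leaf at most once. Geodesics are efficient.

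Fix $p_0,p_1\in\ws$. The leaves of $\Lambda_+$ separating $p_0$ from $p_1$ are linearly ordered, and those which also separate $p_0$ from a point $p$ form an initial segment. Let $\xi(p)$ be its measure, so that
\[ \xi(p)=\tfrac12\bigl(d_x(p_0,p)+d_x(p_0,p_1)-d_x(p,p_1)\bigr). \]
Define $\eta(p)$ in the same way from $\Lambda_-$. The functions $\xi$ and $\eta$ are $1$-Lipschitz for $d_x$ and $d_y$ respectively.

If $p$ lies on an efficient path from $p_0$ to $p_1$, then almost every leaf separating $p_0$ from $p$ also separates $p_0$ from $p_1$. So if $p$ and $p'$ lie on two such paths, possibly different,
\begin{equation}\label{e:coords}
d_x(p,p')=|\xi(p)-\xi(p')|,\qquad d_y(p,p')=|\eta(p)-\eta(p')|.
\end{equation}

\begin{lemma}\label{l:area}
For all $p,p'\in\ws$ we have $(\xi(p)-\xi(p'))(\eta(p')-\eta(p))\le A$.
\end{lemma}

\begin{proof}
We may assume that both factors are positive. The first is the measure of the set $U$ of leaves of $\Lambda_+$ separating $\{p_0,p'\}$ from $\{p,p_1\}$. The second is the measure of the set $W$ of leaves of $\Lambda_-$ separating $\{p_0,p\}$ from $\{p',p_1\}$. A leaf of $U$ and a leaf of $W$ together separate all four points from one another, so they cross. Now apply \eqref{e:UW}.
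\end{proof}

The next lemma is the median property of the flat plane with its $\ell^1$ metric, phrased for laminations.

\begin{lemma}\label{l:median}
For any $p_1,p_2,p_3\in\ws$ there is a point $q$ such that $[p_i,q]\cup[q,p_j]$ is efficient whenever $i\ne j$.
\end{lemma}

\begin{proof}
Let $T$ be the convex hull of the three points. Consider the closed half planes which are bounded by a leaf and contain at least two of the $p_i$. Any two of them share a vertex of $T$. Among any three, two are bounded by leaves of the same lamination, say $H_1$ and $H_2$. These are either nested or cover $\ws$.

In the first case the three half planes meet in $T$. In the second, the connected set $H_3\cap T$ is covered by the closed sets $H_1$ and $H_2$ and meets both, so it meets $H_1\cap H_2$. By Helly's theorem in the Klein model, all the half planes have a common point $q$. No leaf separates $q$ from two of the $p_i$, which proves the lemma.
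\end{proof}

\section{Quasigeodesics when rectangles are bounded}\label{s:qg}

In this section we prove that (1) implies (2) and (4) in Theorem~\ref{t:main}, and we prove Theorem~\ref{t:projection}.

Let $\sigma$ be a piecewise geodesic path. We write $(t,z)$ for the point $(\sigma(t),z)$ of its ladder. Let $d_\sigma$ be the path pseudometric on $F(\sigma)$ given by $(e^zdx+e^{-z}dy)^2+dz^2$, so that $d\le d_\sigma$. Call $\sigma$ \emph{complete} if it is bi-infinite, both of its ends have infinite total measure, and neither $dx$ nor $dy$ vanishes on all of it. By (F3), every geodesic outside $\oL$ is complete. We write $h_\sigma(t)$ for the height at $\sigma(t)$.

It follows from the definition that a ray has balance height $b>z$ if and only if
\begin{equation}\label{e:criterion}
\text{some initial segment has }\ \mx<e^{-z}\ \text{ and }\ \my>e^{z}.
\end{equation}
There is a symmetric criterion for $b<z$. Both are open conditions, so $h$ and $h_\sigma$ are continuous.

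\subsection{The test path is quasigeodesic}

The argument rests on three lemmas. We state them now and prove them in the next three subsections. The first two need no assumption on $A$.

\begin{lemma}\label{l:develop}
There is a map $D\colon F(\sigma)\to\UU$ with convex image such that $d_\sigma(\bp,\bp')=d_\UU(D\bp,D\bp')$.
\end{lemma}

\begin{lemma}\label{l:follow}
Suppose that $\sigma$ is complete. Then $D$ is onto, and as $t\to\pm\infty$ the lines $D(\{t\}\times\RR)$ converge to distinct points $\omega_\pm\in\partial\UU$. Let $G$ be the geodesic joining these points, and let $\Pi(t)$ be the point of $G$ nearest to $D(t,0)$. Then $\Pi(t)$ moves continuously and monotonically along all of $G$, and
\[ d_\UU\bigl(D(t,h_\sigma(t)),\Pi(t)\bigr)\le3. \]
\end{lemma}

\begin{lemma}\label{l:retract}
Suppose that $A<\infty$ and that $\sigma$ is efficient. Then $d_\sigma\le\sqrt{3+4A}\,d$ on $F(\sigma)$. If $\sigma$ is compact and $\sigma'$ is another efficient path with the same endpoints, then $F(\sigma')$ lies within distance $2\sqrt A$ of $F(\sigma)$.
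\end{lemma}

\begin{proposition}\label{p:qg}
If $\sigma$ is complete and $d_\sigma\le Qd$ on $F(\sigma)$, then the test path $\tau$ of $\sigma$ is an unparametrized $(Q,7)$-quasigeodesic.
\end{proposition}

\begin{proof}
Let $\varphi(t)$ be the arc length coordinate of $\Pi(t)$ on $G$. By Lemma~\ref{l:follow}, the function $\psi(t)=\varphi(t)+\frac1\pi\arctan t$ is a homeomorphism of $\RR$, and $d_\sigma(\tau(s),\tau(t))$ differs from $|\psi(s)-\psi(t)|$ by at most $7$. Since $d_\sigma/Q\le d\le d_\sigma$, the path $\tau\circ\psi^{-1}$ is a $(Q,7)$-quasigeodesic.
\end{proof}

Together with Lemma~\ref{l:retract}, this proves (1)$\Rightarrow$(2) in Theorem~\ref{t:main}, with the stated constants.

\subsection{Ladders develop into the hyperbolic plane}

\begin{proof}[Proof of Lemma~\ref{l:develop}]
Let $x$ and $y$ be the cumulative measures along $\sigma$, and use $s=x+y$ as the parameter. This collapses only horizontal segments of length zero. The functions $x(s)$ and $y(s)$ are non-decreasing and Lipschitz, with $x'+y'=1$ almost everywhere. Define $g(s)\in\mathrm{SL}(2,\RR)$ and $D$ by
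\[ g'=g\begin{pmatrix}0&x'\\y'&0\end{pmatrix},\qquad g(0)=I,\qquad D(s,z)=g(s)\cdot ie^{-z}. \]
The matrix in this equation generates the vector field $x'-y'w^2$ on $\UU$. At $w=ie^{-z}$ this vector is real and positive, of hyperbolic length $e^zx'+e^{-z}y'$. It is orthogonal to the imaginary axis, which $z$ parametrizes at unit speed. So $D$ preserves the lengths of paths, and $d_\UU(D\bp,D\bp')\le d_\sigma(\bp,\bp')$.

For $s<s'$, put $M=g(s)^{-1}g(s')$, and let $\mx$ and $\my$ be the measures of the corresponding arc. As functions of $s'$,
\[ dM_{11}=M_{12}\,dy,\quad dM_{12}=M_{11}\,dx,\quad dM_{21}=M_{22}\,dy,\quad dM_{22}=M_{21}\,dx. \]
So the entries are non-negative and non-decreasing. In particular $M_{12}\le M_{11}\mx$ and $M_{21}\le M_{22}\my$, and Gronwall's inequality gives
\begin{equation}\label{e:entries}
M_{12}\ge\mx,\qquad M_{21}\ge\my,\qquad 1\le M_{11},M_{22}\le e^{\mx\my}.
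\end{equation}
Thus $M$ takes $[0,\infty]$ onto the proper subinterval $[M_{12}/M_{22},\,M_{11}/M_{21}]$. It follows that the geodesics $V_s=g(s)(i\RR_+)$ are pairwise disjoint and move monotonically across $\UU$.

A geodesic segment from $V_s$ to $V_{s'}$ therefore crosses each intermediate line $V_u$ once, transversally and in order. The crossing point is a smooth function of $g(u)$, so its height is a Lipschitz function of $u$. The graph of this function is a path in the ladder which $D$ maps monotonically onto the segment. This proves the reverse inequality and convexity. The case of two points on the same line $V_s$ is immediate.
\end{proof}

\subsection{The height function locates the nearest point}

\begin{proof}[Proof of Lemma~\ref{l:follow}]
Fix $t$, and normalize $g$ to be the identity there, so that $D(t,z)=ie^{-z}$. The nested intervals $M[0,\infty]$ have length $1/(M_{21}M_{22})\le1/\my$. In the coordinate $1/w$ they have length $1/(M_{11}M_{12})\le1/\mx$. As $\mx+\my\to\infty$, they shrink to a point $\omega_+=m_+\in[0,\infty]$. By \eqref{e:entries}, for every initial segment of the forward ray,
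\[ \mx e^{-\mx\my}\le m_+\le e^{\mx\my}/\my. \]
In the backward direction, $M^{-1}$ takes $[-\infty,0]$ to $[-M_{22}/M_{21},\,-M_{12}/M_{11}]$. This gives a point $\omega_-=-m_-$, where $m_-$ satisfies the same bounds in terms of the backward ray.

Let $b_+$ and $b_-$ be the forward and backward balance heights. When $\mx\my=1$ we have $\mx=1/\my=e^{-b_\pm}$, so
\begin{equation}\label{e:weyl}
e^{-b_\pm-1}\le m_\pm\le e^{-b_\pm+1}.
\end{equation}
This also holds if $b_\pm$ is infinite. Since $\sigma$ is complete, $m_-$ and $m_+$ are not both $0$ or both $\infty$. Hence $\omega_-\ne\omega_+$. The lines $V_s$ converge to these two points, so by continuity they sweep out all of $\UU$.

Let $\mu=\med\{m_-,1,m_+\}$. By \eqref{e:weyl}, the point $ie^{-h_\sigma(t)}$ is within distance $1$ of $i\mu$. By Lemma~\ref{l:A1}, the point $i\mu$ is within distance $2$ of $\Pi(t)$.

Finally, the curve $s\mapsto g(s)\cdot i$ is Lipschitz. At almost every $s$ its velocity, in the normalization above, is the real vector $x'+y'=1$. By Lemma~\ref{l:A1} again, its projection to $G$ is monotone. The curve converges to $\omega_\pm$, so the projection covers $G$.
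\end{proof}

\subsection{Retracting onto a ladder}

\begin{proof}[Proof of Lemma~\ref{l:retract}]
Passing to a subpath, we may assume that $\sigma$ runs from $p_0$ to $p_1$. Let $\xi$ and $\eta$ be the coordinates determined by these points. Along $\sigma$ they equal the cumulative measures $x(s)$ and $y(s)$. For $(p,z)\in X$ there is a unique $s$ with
\begin{equation}\label{e:retract}
e^zx(s)+e^{-z}y(s)=e^z\xi(p)+e^{-z}\eta(p).
\end{equation}
It is a locally Lipschitz function of $(\xi,\eta,z)$, because the left side increases in $s$ with slope at least $e^{-|z|}$. Then $r(p,z)=(s,z)$ is a retraction onto $F(\sigma)$. Put
\[ \delta=e^z(\xi(p)-x(s))=e^{-z}(y(s)-\eta(p)). \]
By Lemma~\ref{l:area}, $\delta^2=(\xi(p)-x(s))(y(s)-\eta(p))\le A$.

Differentiating \eqref{e:retract} along a path in $X$ gives
\[ e^z\dot x+e^{-z}\dot y=e^z\dot\xi+e^{-z}\dot\eta+2\delta\dot z. \]
By the Cauchy--Schwarz inequality,
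\[ (e^z\dot x+e^{-z}\dot y)^2+\dot z^2\le(3+4A)\bigl(e^{2z}\dot\xi^2+e^{-2z}\dot\eta^2+\dot z^2\bigr). \]
As $\xi$ and $\eta$ are $1$-Lipschitz for $d_x$ and $d_y$, the map $r$ multiplies lengths by at most $\sqrt{3+4A}$. This proves the first claim. If $p$ lies on $\sigma'$, then by \eqref{e:coords} the horizontal geodesic segment from $(p,z)$ to $r(p,z)$ has length at most $2|\delta|\le2\sqrt A$.
\end{proof}

\subsection{Hyperbolicity and nearest point projection}

We use the following criterion of Masur--Schleimer \cite{MSch} and Bowditch \cite[Proposition 3.1]{Bow}. Suppose that each pair of points in a length space is joined by a path $L(\bp,\bp')$. Suppose that for some $B$,
\begin{itemize}
\item $L(\bp,\bp')$ has diameter at most $B$ whenever $d(\bp,\bp')\le1$, and
\item $L(\bp,\bp')$ always lies in the $B$-neighborhood of $L(\bp,\bp'')\cup L(\bp'',\bp')$.
\end{itemize}
Then the space is hyperbolic, with a constant depending only on $B$. The criterion is stated there for graphs, and we apply it to the graph joining points at distance at most one.

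\begin{proof}[Proof of (1)$\Rightarrow$(4) in Theorem~\ref{t:main}]
For $\bp_i=(p_i,z_i)$, let $L(\bp_1,\bp_2)$ be the geodesic from $\bp_1$ to $\bp_2$ in the ladder over $[p_1,p_2]$. Lemma~\ref{l:retract} gives the first condition.

Given three points, take $q$ from Lemma~\ref{l:median}. In the ladder over $[p_i,q]$, drop the perpendicular $\beta_i$ from $\bp_i$ to the line $\{q\}\times\RR$. Let $\beta_{ij}$ follow $\beta_i$, then this line, and then $\beta_j$ backwards. Each of the three paths $\beta_{ij}$ is contained in the union of the other two. So it suffices to bound the Hausdorff distance from $\beta_{ij}$ to $L(\bp_i,\bp_j)$.

By Lemma~\ref{l:A2}, $\beta_{ij}$ is a $(1,3)$-quasigeodesic in the ladder over the efficient path $[p_i,q]\cup[q,p_j]$. By Lemma~\ref{l:retract}, it is a quasigeodesic in $X$, and moving its points by at most $2\sqrt A$ gives a quasigeodesic in the ladder over $[p_i,p_j]$ with the same endpoints. All constants depend only on $A$. That ladder is a convex subset of $\UU$, so the Morse lemma in $\UU$ gives the required bound.
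\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:projection}]
By Lemmas~\ref{l:develop}--\ref{l:retract}, the inverse of $D$ is a bilipschitz embedding of $\UU$ in the hyperbolic space $X$. Both $\iota(\gamma)$ and $\tau_\gamma$ converge to the images of $\omega_\pm$.

The point $\Pi(t)$ is within a universal distance of all three sides of the triangle with vertices $D(t,0)$, $\omega_-$ and $\omega_+$. By the Morse lemma, $\tau_\gamma(t)$ is uniformly close to all three sides of a geodesic triangle in $X$ formed by $\iota(\gamma(t))$ and $\overline\gamma$. The same is true of any point of $\overline\gamma$ nearest to $\iota(\gamma(t))$. The set of such points has uniformly bounded diameter, which proves the claim about nearest points.

The first inequality follows because vertical lines are geodesics. The second follows because nearest point projection to a geodesic in a hyperbolic space increases distances by at most an additive constant.
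\end{proof}

\section{Quasigeodesics when rectangles are large}\label{s:large}

In this section we prove Theorem~\ref{t:staircase} and the remaining implications of Theorem~\ref{t:main}. Write $\Lambda_j=\Lambda_+$ for even $j$, and $\Lambda_j=\Lambda_-$ for odd $j$. Paths that follow the two laminations alternately also appear in the study of bifoliated planes; see for example \cite{BMPZ}.

\subsection{Taut staircases have undistorted ladders}

\begin{definition}
A \emph{staircase} is an efficient path divided into consecutive \emph{steps} $\sigma_j$, where $\sigma_j$ has zero $\Lambda_{j+1}$-measure. Let $W_j$ be the set of leaves of $\Lambda_j$ crossed by $\sigma_j$. The staircase is \emph{taut} if, after discarding a null set of leaves, no leaf of $W_j$ crosses a leaf of $W_{j'}$ when $|j-j'|\ge2$.
\end{definition}

\begin{lemma}\label{l:taut}
If $\sigma$ is a taut staircase, then $d_\sigma\le\sqrt{11}\,d$ on $F(\sigma)$.
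\end{lemma}

\begin{proof}
Let $\beta(u)=(p(u),\zeta(u))$, $0\le u\le1$, be a path in $X$ joining two points of the ladder. Subpaths of $\sigma$ are taut, so we may assume that $\sigma$ runs from $p_0=p(0)$ to $p_1=p(1)$. We ignore steps of measure zero, keeping the original indices.

Let $\xi_j$ be the coordinate, $\xi$ or $\eta$, which varies along $\sigma_j$. Let $[a_j,a_j']$ be its range there, and put
\[ \hat\xi_j(u)=\max_{u'\le u}\xi_j(p(u')). \]
Let $u_j$ be the last time at which $\hat\xi_j=a_j$, and $u_j'$ the first time at which $\hat\xi_j=a_j'$. We claim that
\begin{equation}\label{e:order}
u_j'\le u_{j'}\qquad\text{whenever }j'\ge j+2.
\end{equation}
If $u>u_{j'}$, then by time $u$ the path has visited a point separated from $p_0$ by a positive measure set of leaves of $W_{j'}$. By tautness, almost every leaf of $W_j$ separates $p_0$ from almost all of these leaves. So $\hat\xi_j(u)\ge a_j'$, which proves the claim.

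We now build a path in the ladder. Let $u$ run from $0$ through $u_j$ and $u_j'$, for each step in turn, and finally to $1$. The path always has height $\zeta(u)$. While $u$ runs from $u_j$ to $u_j'$, it lies over the point of $\sigma_j$ with coordinate $\hat\xi_j(u)$. At all other times it has no horizontal length.

By \eqref{e:order}, the intervals $[u_j,u_j']$ of a given parity have disjoint interiors. So the total horizontal length is at most $\int_\beta e^zdx+e^{-z}dy$. The parameter $u$ runs backwards only along intervals $[u_{j+1},u_j']$, and these have disjoint interiors by \eqref{e:order}. So almost every value of $u$ is visited at most three times. The new path has $d_\sigma$-length at most
\[ \int_\beta e^zdx+e^{-z}dy+3|dz|\le\sqrt{11}\,\text{length}(\beta).\qedhere \]
\end{proof}

\subsection{Constructing taut staircases}\label{s:construction}

Let $\gamma$ be a geodesic or a compact geodesic segment. Call an open interval of parameters \emph{$j$-admissible} if the following holds: whenever $\gamma$ crosses a leaf of $\Lambda_{j+1}$ and later a leaf of $\Lambda_j$, both within the interval, these two leaves cross. By (F2), intervals of length at most $\epsilon$ are admissible. Admissibility passes to subintervals and to increasing unions.

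Let $t_0$ be the initial parameter if $\gamma$ is a segment, and $0$ otherwise. For $j\ge0$, choose $t_{j+1}$ as large as possible so that $(t_j,t_{j+1})$ is $j$-admissible. In the bi-infinite case, for $j<0$, choose $t_j$ as small as possible with the same property. We stop on reaching an end of the domain, which may be $\pm\infty$. The $t_j$ do not accumulate.

We replace each arc $\gamma[t_j,t_{j+1}]$ by a path with the same ends, made of a piece with zero $\Lambda_{j+1}$-measure followed by a piece with zero $\Lambda_j$-measure. Let $u$ be the infimum of the crossing times of $\Lambda_{j+1}$ in the interval, and $u'$ the supremum of those of $\Lambda_j$. If either set of times is empty, or if $u'\le u$, then the arc already has this form and we keep it.

Otherwise suppose first that the interval is bounded. By admissibility and (F2), the leaf $\ell\in\Lambda_{j+1}$ through $\gamma(u)$ crosses the leaf $\ell'\in\Lambda_j$ through $\gamma(u')$ at a point $q$. We use $[\gamma(t_j),q]\cup[q,\gamma(t_{j+1})]$.

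If $t_{j+1}=\infty$ and $u'<\infty$, we do the same on $[t_j,u'+1]$ and keep the rest of the ray. If $u'=\infty$, then the leaves of $\Lambda_j$ crossed after time $u$ all cross both $\gamma$ and $\ell$. They therefore stay a bounded distance from $\gamma(u)$, and accumulate on a leaf $\ell'$ which crosses $\ell$ and ends at $\gamma(\infty)$. We use $[\gamma(t_j),\ell\cap\ell']$ followed by the ray of $\ell'$ towards $\gamma(\infty)$. The case $t_j=-\infty$ is symmetric.

Let $\gamma^\sharp$ be the concatenation of these paths.

\begin{proof}[Proof of Theorem~\ref{t:staircase}]
In each replacement path, each lamination has positive measure on at most one of the two pieces. So this path crosses almost every leaf at most once, and crosses the same leaves as the arc it replaces, up to measure zero. Hence $\gamma^\sharp$ is a staircase. Up to measure zero, $W_j$ is the set of leaves of $\Lambda_j$ crossing $\gamma(t_{j-1},t_{j+1})$.

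Suppose that $\gamma$ crosses $\ell_1\in\Lambda_{j+1}$ before $t_j$, and $\ell_4\in\Lambda_j$ after $t_{j+1}$. By maximality, the interval between these crossings is not $j$-admissible. So within it $\gamma$ crosses a leaf $\ell_2\in\Lambda_{j+1}$ and then a disjoint leaf $\ell_3\in\Lambda_j$. Consecutive leaves in the list $\ell_1,\dots,\ell_4$ are disjoint, so the forward half planes they bound are nested. Thus $\ell_1$ and $\ell_4$ are disjoint. This covers every pair $W_i$, $W_{i'}$ with $i'-i\ge3$ odd, and leaves of the same lamination never cross. So $\gamma^\sharp$ is taut.

Statement (1) now follows from Lemma~\ref{l:taut} and Proposition~\ref{p:qg}. Along a staircase, the matrix $g$ in the proof of Lemma~\ref{l:develop} is the product $M$ of elementary matrices, so (2) follows from Lemmas~\ref{l:develop} and~\ref{l:taut}.
\end{proof}

\subsection{Large rectangles are an obstruction}

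Replacing $(dx,dy)$ by $(e^zdx,e^{-z}dy)$ translates $X$ vertically and preserves areas. So we may assume that a given rectangle of area $N^2$ is a square with sides of measure $N$.

\begin{proof}[Proof of (4)$\Rightarrow$(1) in Theorem~\ref{t:main}]
Let $p_0$ and $p_1$ be opposite corners of such a square. The two boundary paths between them are staircases with two steps, and so are taut. By Lemma~\ref{l:taut}, the geodesics from $\iota(p_0)$ to $\iota(p_1)$ in their ladders are $(\sqrt{11},0)$-quasigeodesics in $X$.

Consider the path through the corner $q$ with $(\xi,\eta)=(N,0)$, and normalize $D(\iota(q))=i$. The endpoints develop to $-N+i$ and $1/(N-i)$. These are exchanged by $w\mapsto-1/w$, so the ladder geodesic passes through $\iota(q)$. The other ladder lies in $\{\xi=0\}\cup\{\eta=N\}$. By \eqref{e:ball}, its distance $r$ from $\iota(q)$ satisfies $re^r\ge N$. If $X$ is hyperbolic, the Morse lemma bounds $r$, and hence $N$.
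\end{proof}

Let $a$ be the area of the flat surface in (F4).

\begin{lemma}\label{l:strip}
There is $C=C(a)$ with the following property. If there is a rectangle of area $N^2$ with $N\ge C$, then some $\alpha\in\pi_1(S)$, with axis $\gamma$, has stable translation lengths $\lambda>0$ on $(F(\gamma),d_\gamma)$ and $\lambda_X$ on $X$ satisfying
\[ \lambda\ge\frac{N}{C\log N}\,\lambda_X. \]
\end{lemma}

\begin{proof}
View the rectangle as the flat square $[-N/2,N/2]^2$. The concentric square of side $2\sqrt a$ does not embed in the surface, so some $\alpha\ne1$ takes one of its points to another. Near that point $\alpha$ has the form $w\mapsto\pm w+v$. This formula persists on the convex set where both $w$ and $\pm w+v$ lie in the open large square. The minus sign would give the fixed point $v/2$. So $\alpha$ is a translation by $v=(v_1,v_2)$, with $|v_i|\le2\sqrt a$. There are no closed leaves, so $\nu=\sqrt{|v_1v_2|}$ is positive.

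Take the Euclidean rectangle centered at the origin with one side $v$ and the other of length $N/2$. Its translates under $\alpha$ form an invariant flat strip of width $N/2$. The core of the strip is transverse to both foliations, so one period of $\gamma$ has measures $|v_1|$ and $|v_2|$.

On the developed ladder, $\alpha$ acts by the matrix $M$ of one period. By \eqref{e:entries}, $M_{11}M_{22}=1+M_{12}M_{21}\ge1+\nu^2$. So $\cosh(\lambda/2)\ge\sqrt{1+\nu^2}$. As $\nu\le2\sqrt a$, this gives $\lambda\ge\nu/C'$ with $C'=C'(a)$.

Let $n=\lfloor N/(4\nu)\rfloor$ and $u=n\nu$, so that $N/8\le u\le N/4$ for large $N$. Start on the core and move by $(nv_1,0)$, then by $(0,nv_2)$. This path stays within $n|v_1v_2|/|v|\le u$ of the core, so it lies in the strip, and it joins a point to its image under $\alpha^n$.

Begin at the height where $e^z|v_1|=e^{-z}|v_2|=\nu$. Descend by $\log u$, make the first move, ascend by $2\log u$, make the second move, and descend by $\log u$. The total length is $4\log u+2$. Hence $\lambda_X\le\nu(4\log u+2)/u$, and the lemma follows.
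\end{proof}

In particular, for fixed $a$, the growth of the constant in Lemma~\ref{l:retract} is optimal up to a factor of $\log A$.

\begin{proof}[Proof of (2)$\Rightarrow$(3)$\Rightarrow$(1) in Theorem~\ref{t:main}]
Closed geodesics cross both laminations, so (2) implies (3). Assume (3), and take $\alpha$ and $\gamma$ from Lemma~\ref{l:strip}. Let $\bp_j\in F(\gamma)$ be the points at integer parameters of the given quasigeodesic, and put $L=Q+c$. By \eqref{e:ball}, $d_\gamma(\bp_j,\bp_{j+1})\le L'=L+2Le^L$. Therefore
\[ |i-j|/Q-c\le d_\gamma(\bp_i,\bp_j)\le L'|i-j|\le L'Q\,\bigl(d(\bp_i,\bp_j)+c\bigr). \]
So the points $D\bp_j$ form a quasigeodesic in $\UU$. Its limits are $\omega_\pm$, so it is at finite Hausdorff distance from the $\alpha$-invariant geodesic $G$. Thus $d_\gamma\le L'Qd+O(1)$ along $G$, which gives $\lambda\le L'Q\lambda_X$. By Lemma~\ref{l:strip}, this bounds $N$.
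\end{proof}

\section{Comparison with the distance to the extended laminations}\label{s:loglog}

In this section we prove Theorem~\ref{t:loglog}. The letter $C$ denotes constants that depend only on $S$, $\Lambda$ and $\theta$, and may change from line to line. Write $\log^+u=\log\max\{u,1\}$ and $h^\pm=\max\{\pm h,0\}$.

For $v=\gamma'(0)$, let $R_\pm(v)$ be the supremum of those $R$ for which $\gamma[-R,R]$ lies in the $1$-neighborhood of a single geodesic of $\oL_\pm$. We set it equal to $0$ if there is no such $R$. By Lemma~\ref{l:A3},
\begin{equation}\label{e:radius}
\bigl|h_\theta-(\log^+R_+-\log^+R_-)\bigr|\le C.
\end{equation}
The next two lemmas compare $h^+$ with $\log^+R_+$. By symmetry they also compare $h^-$ with $\log^+R_-$.

\subsection{Fellow traveling forces a large height}

\begin{lemma}\label{l:lower}
If $A<\infty$, then $h^+\ge\log^+R_+-C$.
\end{lemma}

\begin{proof}
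Suppose that $\gamma[-R,R]$ lies in the $1$-neighborhood of $\ell\in\oL_+$, with $R$ large. Let $U$ be the set of leaves of $\Lambda_+$ crossing $\gamma[-R/4,R/4]$. We claim that $dx(U)\le C/R$.

No leaf of $U$ crosses $\ell$. By Lemma~\ref{l:A3}, each passes within $Ce^{-3R/4}$ of $\ell$ where it meets $\gamma$. By the same lemma, its $1$-neighborhood contains the segment of $\ell$ of radius $R/2-C$ about the point nearest to $\gamma(0)$.

If $U$ is nonempty, fix one of its leaves. This leaf contains a segment $I$ of length $R/2$ lying in the $2$-neighborhood of every leaf of $U$. By the angle bound in (F2), a leaf of $\Lambda_-$ which crosses $I$ at distance at least $C$ from its ends crosses every leaf of $U$. By (F3), these leaves have measure at least $R/C$. The claim follows from \eqref{e:UW}.

By (F3) again, each half of $\gamma[-R/4,R/4]$ has $\mx<C/R$ and $\my>R/C$. By \eqref{e:criterion}, both balance heights exceed $\log(R/C)$.
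\end{proof}

\subsection{A large height forces fellow traveling}

\begin{lemma}\label{l:upper}
If the pair is badly approximable, then $h^+\le\log^+R_++C$.
\end{lemma}

\begin{proof}
Fix a small $\kappa>0$, to be specified below. Suppose that $h(v)>z$, with $z$ large, and let $R=\kappa e^z$. By \eqref{e:criterion} and (F3), the $dx$-measure of $\gamma[-R,R]$ is at most $2e^{-z}=2\kappa/R$. By (F3), there are leaves $\ell_1,\ell_2\in\Lambda_-$ crossing $\gamma$ at times $t_1\in[-R/2,-R/4]$ and $t_2\in[R/4,R/2]$.

Again by (F3), a segment with $dx$-measure at most $1$ can stay in the $1$-neighborhood of a leaf of $\Lambda_-$ only for a bounded length. So the angles at these two crossings are bounded below. Hence any geodesic crossing both $\ell_1$ and $\ell_2$ contains $\gamma[t_1+C,t_2-C]$ in its $1$-neighborhood. It suffices to find such a geodesic in $\oL_+$, for then $R_+(v)\ge R/4-C$.

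The metric quotient of $(\ws,d_x)$ is the $\RR$-tree dual to $\Lambda_+$. Its branch points are the closed complementary polygons, and its other points are the remaining leaves. The leaves $\ell_1$ and $\ell_2$ project to lines in this tree. If the lines meet at a leaf, that leaf crosses both. If they meet at a polygon, join a vertex lying behind $\ell_1$ to a vertex lying beyond $\ell_2$. In both cases we are done.

Otherwise, the shortest arc between the lines joins distinct polygons $P_1$ and $P_2$, where $\ell_i$ crosses $P_i$. The image of $\gamma[t_1,t_2]$ contains this arc, so $d_x(o_{P_1},o_{P_2})\le2\kappa/R$. Let $\ell_i'$ be the side of $P_i$ facing the other polygon. It is disjoint from $\ell_i$, and is crossed by $\gamma[t_1,t_2]$.

The leaf $\ell_i$ separates $\ell_i'$ from some vertex of $P_i$. So the nearest point projection of $\ell_i$ to $\ell_i'$ contains the projection of that vertex, and it has bounded diameter by (F2). There are finitely many orbits of polygons, so this projection lies within $C$ of $o_{P_i}$. The segment of $\gamma$ from $\gamma(t_i)$ to $\ell_i'$ passes within a universal distance of the projection of $\gamma(t_i)$.

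Thus both points $o_{P_i}$ are within $C$ of $\gamma[t_1,t_2]$, with $C$ independent of $\kappa$. For large $R$,
\[ d_x(o_{P_1},o_{P_2})\bigl(1+d_h(o_{P_1},o_{P_2})\bigr)\le\frac{2\kappa}{R}(R+C)\le4\kappa. \]
For small enough $\kappa$ this contradicts Definition~\ref{d:bad}.
\end{proof}

\subsection{The Diophantine condition is necessary}

\begin{proof}[Proof of the equivalences in Theorem~\ref{t:loglog}]
Lemmas~\ref{l:lower} and~\ref{l:upper}, with \eqref{e:radius}, show that (2) implies (3). Theorem~\ref{t:main} shows that (3) implies (1).

Assume (1). Lifts of closed geodesics are non-exceptional, so $A<\infty$ by Theorem~\ref{t:main}. By Lemma~\ref{l:retract}, the paths in (1) develop to uniform quasigeodesics in $\UU$ with limits $\omega_\pm$. They therefore stay uniformly close to $G$.

If $h(v)>0$, then by \eqref{e:weyl} the geodesic $G$ is a semicircle of radius at most $e^{1-h(v)}$. Its distance from $ie^{-h_\theta(v)}$ is at least $h(v)-h_\theta(v)-1$. Non-exceptional vectors are dense and both functions are continuous, so
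\begin{equation}\label{e:necessary}
h(v)\le h_\theta(v)+C\le\log^+R_+(v)+C\qquad\text{whenever }0<h(v)<\infty.
\end{equation}

Let $P_1\ne P_2$ be polygons of $\Lambda_+$. Put $\delta=d_x(o_{P_1},o_{P_2})$ and $\Delta=d_h(o_{P_1},o_{P_2})$. Then $\delta>0$, and we may assume that $\delta<1$. Let $\ell_i'$ be the side of $P_i$ facing the other polygon, and choose a vertex $w_i$ of $P_i$ which is not an endpoint of $\ell_i'$. The geodesic $\gamma$ from $w_1$ to $w_2$ has total $dx$-measure $\delta$. So $\log(1/\delta)\le h<\infty$ all along it.

Seen from $o_{P_i}$, the vertex $w_i$ makes a definite angle with the arc at infinity cut off by $\ell_i'$. This arc contains the other endpoint of $\gamma$. So $\gamma$ passes within $C$ of both points $o_{P_i}$. Let $v=\gamma'(0)$, with $\gamma(0)$ nearest to $o_{P_1}$.

Suppose that a geodesic contains $\gamma[-R,R]$ in its $1$-neighborhood, where $R\ge\Delta+C$ and $C$ is large enough. Then one of its endpoints is visually close to $w_1$ from $o_{P_1}$, and the other is visually close to $w_2$ from $o_{P_2}$. So it crosses $\ell_1'$, and is not in $\oL_+$. Hence $R_+(v)\le\Delta+C$.

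Now \eqref{e:necessary} gives $1/\delta\le C(1+\Delta)$. The same argument applies to $\Lambda_-$, which proves (2).
\end{proof}

\subsection{Examples}

The first and third examples complete the proof of Theorem~\ref{t:loglog}.

\begin{example}
The invariant laminations of a pseudo-Anosov map $f$ have bounded geometry, so $A<\infty$. To see that they are badly approximable, choose each $o_P$ to map to a singularity in (F4). Let $k$ be the stretch factor. There are finitely many orbits of pairs of singularities with $d_x\le1$ and $d_y\le k$. So there is $a_0>0$ such that any pair with $d_y\le k$ and $d_x>0$ has $d_x\ge a_0$.

For an arbitrary pair with $d_x>0$, choose $n$ with $k^n\le\max\{1,d_y\}<k^{n+1}$. A lift of $f^{\pm n}$ multiplies $d_x$ by $k^n$ and divides $d_y$ by $k^n$. Hence $d_x\max\{1,d_y\}\ge a_0$. By (F3) this is the required bound for $\Lambda_+$, and the bound for $\Lambda_-$ is symmetric.
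\end{example}

\begin{example}\label{ex:slit}
Here is a pair with $A<\infty$ and unbounded geometry. Let $B\in\mathrm{SL}(2,\mathbb Z)$ be hyperbolic, with eigencoordinates $x$ and $y$. Choose $w\in\RR^2/\mathbb Z^2$ with dense forward and backward orbits, and let $S$ be a double cover of the torus branched over $0$ and $w$. Neither eigenline through $0$ contains $w$. So the two lifted foliations have no saddle connections, and they give a full pair.

A rectangle develops to a rectangle in $\RR^2$ with no lattice point in its interior. A power of $B$ gives it bounded aspect ratio, so its area is bounded. Thus $A<\infty$.

On the other hand, $B^nw$ comes arbitrarily close to $0$. At the corresponding heights, a short segment joins the two branch points. Its preimage is a closed flat geodesic, homotopic to the core of an annulus of large modulus. So the Teichm\"uller geodesic leaves every compact part of moduli space.
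\end{example}

\begin{example}\label{ex:baire}
Here is a pair with bounded geometry which is not badly approximable. A lamination is \emph{maximal} if all its complementary polygons are triangles. By Masur and Smillie \cite{MSm}, there are two pseudo-Anosov maps such that the laminations of the first are maximal and those of the second are not. By Farb and Mosher \cite{FM}, high powers of these maps generate a convex cocompact free group. Its limit set $L$ is a compact set of projective classes of minimal filling uniquely ergodic laminations. Every orbit in $L$ is dense, and any two distinct points form a pair with bounded geometry. Such groups are also used to build examples in \cite{MW}, for a different purpose.

Normalize the measures to have length one, and let $L_0\subset L$ be the set of maximal laminations. Both $L_0$ and $L\setminus L_0$ are dense. A lamination lies outside $L_0$ exactly when two geodesics cross each other and cross no leaf. For a fixed lower bound on their angle this is a closed condition. So $L_0$ is a $G_\delta$ set, and hence a Baire space.

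On $L_0$, let $\Phi$ be the infimum in Definition~\ref{d:bad}, with $o_P$ the center of the triangle $P$. Suppose that a sequence in $L_0$ converges to a point of $L$. After passing to a subsequence, the complementary triangles converge, together with their centers. By comparing areas, the limit triangles tile the complementary polygons of the limit lamination.

If the limit is in $L_0$, this shows that $\Phi$ is upper semicontinuous there. If it is not, then two limit triangles lie in the same polygon. The measure between the approximating centers then tends to zero while their distance stays bounded, so $\Phi\to0$. Hence each set $\{\Phi<1/n\}$ is open and dense in $L_0$.

By Baire's theorem, there is $\Lambda_+\in L_0$ with $\Phi(\Lambda_+)=0$. Let $\Lambda_-$ be any other point of $L_0$. This pair has bounded geometry and is not badly approximable. Neither foliation has a saddle connection, so it is also suited in the sense of \cite{GMPU}, by the proof of their Proposition 22. For this pair $h$ gives uniform quasigeodesics, and no $h_\theta$ does.
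\end{example}

\appendix
\section{Estimates in the hyperbolic plane}

We record three elementary computations used above.

\begin{lemma}\label{l:A1}
Let $G\subset\UU$ be a geodesic from $-m_-$ to $m_+$, where $m_\pm\in[0,\infty]$, and let $\mu=\med\{m_-,1,m_+\}$. Then $i\mu$ is within distance $2$ of the projection of $i$ to $G$. Moreover, the position of the projection along $G$ has non-negative derivative at $i$ in the positive real direction.
\end{lemma}

\begin{proof}
By continuity we may assume that $0<m_\pm<\infty$. The projection of $w$ has arc length coordinate $\phi(w)=\log|w+m_-|-\log|w-m_+|$. The derivative in question is
\[ \frac{m_-}{1+m_-^2}+\frac{m_+}{1+m_+^2}>0. \]
Since $\mu$ lies between $m_-$ and $m_+$,
\[ \sinh d_\UU(i\mu,G)=\frac{|\mu^2-m_-m_+|}{\mu(m_-+m_+)}\le1. \]
Also,
\[ \phi(i\mu)-\phi(i)=\tfrac12\log\frac{\mu^2+m_-^2}{1+m_-^2}-\tfrac12\log\frac{\mu^2+m_+^2}{1+m_+^2}. \]
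If $\mu>1$, then $m_\pm\ge\mu$ and both fractions lie in $[1,2]$. If $\mu<1$, then $m_\pm\le\mu$ and both lie in $[\mu^2,2\mu^2]$. So the total distance is at most $\sinh^{-1}(1)+\frac12\log2<2$.
\end{proof}

\begin{lemma}\label{l:A2}
Let $w$ and $w'$ lie on opposite closed sides of a geodesic $V$. The path which goes perpendicularly from $w$ to $V$, then along $V$, and then perpendicularly to $w'$ is a $(1,3)$-quasigeodesic.
\end{lemma}

\begin{proof}
By the hyperbolic Pythagorean theorem, the hypotenuse of a right triangle is at least the sum of the legs minus $\log4$. Apply this on both sides of a point where $[w,w']$ meets $V$. The path has length at most $d_\UU(w,w')+2\log4$, and the same argument applies to its subpaths.
\end{proof}

\begin{lemma}\label{l:A3}
There is a constant $C$ such that the following hold for all geodesics $\gamma$ and $\ell$ in $\ws$.
\begin{enumerate}
\item If $\gamma[-R,R]$ lies in the $1$-neighborhood of $\ell$, then $d_h(\gamma(t),\ell)\le Ce^{|t|-R}$ for $|t|\le R$.
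\item If $\gamma$ does not cross $\ell$ and $d_h(\gamma(0),\ell)\le e^{-r}$, then $d_h(\gamma(t),\ell)\le1$ for $|t|\le r-C$.
\item The largest $R$ as in {\rm(1)}, taken to be $0$ if there is none, differs from $\log^+\bigl(1/\dist(\gamma'(0),\ell^1)\bigr)$ by at most $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hyperbolic sine of the signed distance from $\gamma(t)$ to $\ell$ has the form $a_1e^t+a_2e^{-t}$. For $R\ge1$, its largest absolute value on $[-R,R]$ is comparable to $(|a_1|+|a_2|)e^R$, which gives (1). If the geodesics do not cross, then $a_1a_2\ge0$, which gives (2). Finally, $|a_1|+|a_2|$ is comparable to $\dist(\gamma'(0),\ell^1)$ when either is small, which gives (3).
\end{proof}

\end{document}
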